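\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\let\subset\subseteq \let\eps\varepsilon
\def\le{\leqslant} \def\ge{\geqslant}
\def\N{\mathbb{N}} \def\cH{\mathcal{H}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title{Chromatic thresholds of all graphs in sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The chromatic threshold $\delta_\chi(H,p)$ is the relative minimum degree above which, with high probability, all $H$-free spanning subgraphs of $G(n,p)$ have bounded chromatic number. Allen, B\"ottcher, Griffiths, Kohayakawa and Morris found its value for most $p$ when $\chi(H)\notin\{3,4\}$, and when $H$ is $K_3$ or $C_5$.

We determine $\delta_\chi(H,n^{-\alpha})$ for every graph $H$ and all but at most three values of $\alpha\in(0,1)$. Their formula turns out to hold for all $4$-chromatic graphs, which disproves a conjecture of theirs. For $3$-chromatic graphs the threshold is $0$, $1/3$, $1/2$ or $1$, and we give explicit exponents for the transitions. In particular, we prove their conjecture on thundercloud-forest graphs and solve their problem on odd cycles.
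\end{abstract}

\maketitle

\section{Introduction}

Graphs of large girth can have large chromatic number~\cite{Erd59}, and Erd\H{o}s and Simonovits~\cite{ES73} asked how far such behaviour survives a minimum degree condition. The \emph{chromatic threshold} $\delta_\chi(H)$ is the infimum of those $d>0$ for which the $H$-free graphs $G$ with $\delta(G)\ge d\,v(G)$ have bounded chromatic number. After work of Thomassen~\cite{Th02,Th07}, {\L}uczak and Thomass\'e~\cite{LT} and others, it was found for every $H$ by Allen, B\"ottcher, Griffiths, Kohayakawa and Morris~\cite{ChromThresh}. The same authors~\cite{dense,sparse} went on to study the following random version.

\begin{defn}
For a graph $H$ and a function $p=p(n)$, let $\delta_\chi(H,p)$ be the infimum of those $d>0$ for which there is a constant $K$ such that, with high probability, every $H$-free spanning subgraph $G\subset G(n,p)$ with $\delta(G)\ge dpn$ has $\chi(G)\le K$.
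\end{defn}

Write $\pi(H)=1-\frac1{\chi(H)-1}$, and let $m_2(H)$ be the maximum of $\frac{e(F)-1}{v(F)-2}$ over $F\subset H$ with $v(F)\ge3$. The main theorem of~\cite{sparse} gives $\delta_\chi(H,p)$ for essentially all $p$ if $\chi(H)\notin\{3,4\}$, or if $\chi(H)=4$ and $m_2(H)\ge2$. Infinitely many $4$-chromatic graphs have $m_2(H)<2$, and it was conjectured~\cite[Conjecture~6.1]{sparse} that the formula fails for one of them. Our first result disproves this.

\begin{theorem}\label{thm:high}
For every graph $H$ with $\chi(H)\ge4$,
\[
\delta_\chi(H,p)=\begin{cases}
\delta_\chi(H)&\text{if $p>0$ is constant,}\\
\pi(H)&\text{if } n^{-1/m_2(H)}\ll p\ll1,\\
1&\text{if } \frac{\log n}{n}\ll p\ll n^{-1/m_2(H)}.
\end{cases}
\]
\end{theorem}

Most of this paper concerns the case $\chi(H)=3$. Here the answer was known for most $p$ when $H\in\{K_3,C_5\}$, while for other graphs there were partial results~\cite{dense,sparse}. These involve the following notions, introduced in those papers.

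\begin{defn}
A \emph{cloud} of $H$ is an independent set $I$ such that $H-I$ is a forest, $N(I)$ is independent, and each vertex of $N(I)$ has degree at most one in $H-I$. It is a \emph{thundercloud} if every odd cycle of $H$ has at least two vertices in $I$. A graph with a cloud is a \emph{cloud-forest graph}, and one with a thundercloud is a \emph{thundercloud-forest graph}.
\end{defn}

The transitions are located by a variant of the $2$-density.

\begin{defn}
Let $I$ be a cloud of a $3$-chromatic graph $H$, and let $S$ be a set of edges of $H$, each with an end in $I$. Let $V(S)$ be the set of their ends, $v(S)=|V(S)|$ and $\ell(S)=|V(S)\setminus I|$, and let $t(S)$ be the number of components of $H-I$ that meet $V(S)$. Set
\[
e^*(S)=|S|+\ell(S)-t(S)\qquad\text{and}\qquad m(H,I)=\max_{|S|\ge2}\frac{e^*(S)-1}{v(S)-2}.
\]
Let $m_c(H)$ be the minimum of $m(H,I)$ over all clouds, and $m_t(H)$ the minimum over all thunderclouds. An empty minimum is $\infty$, and $1/\infty=0$.
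\end{defn}

We will see that $m_2(H)\le m_c(H)\le m_t(H)$. Our main theorem is as follows; for a given graph some of its ranges may be empty.

\begin{theorem}\label{thm:three}
For every graph $H$ with $\chi(H)=3$ and every $\eps>0$,
\[
\delta_\chi(H,p)=\begin{cases}
0&\text{if } p\ge n^{-1/m_t(H)+\eps},\\
\frac13&\text{if } n^{-1/m_c(H)+\eps}\le p\ll n^{-1/m_t(H)},\\
\frac12&\text{if } n^{-1/m_2(H)}\ll p\ll n^{-1/m_c(H)},\\
1&\text{if } \frac{\log n}{n}\ll p\ll n^{-1/m_2(H)}.
\end{cases}
\]
\end{theorem}

The bipartite case is contained in~\cite{sparse}, so $\delta_\chi(H,n^{-\alpha})$ is now known for every $H$ and all but at most three values of $\alpha\in(0,1)$. The first line of Theorem~\ref{thm:three} proves~\cite[Conjecture~1.6]{dense}, which asserts that thundercloud-forest graphs have threshold $0$ when $p=n^{-o(1)}$. The upper bound $1/3$ for general cloud-forest graphs was previously known only for $p=n^{-o(1)}$, see~\cite[Theorem~1.5]{dense}. It was asked in~\cite[Question~6.3]{sparse} whether the cloud-forest graphs that are not thundercloud-forest have threshold $1/3$ throughout the range $\max\{n^{-1/m_2(H)},n^{-1/2}\}\ll p\ll1$. Proposition~\ref{prop:example} shows that they need not.

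Theorem~\ref{thm:three} leaves windows of multiplicative width $n^{o(1)}$ at two of the transitions. For odd cycles of length at least $7$ we close the window. This solves~\cite[Problem~6.2]{sparse}, which asks about the range $n^{-(2k-3)/(2k-2)}\ll p\ll n^{-1/2}$.

\begin{theorem}\label{thm:cycles}
For every $k\ge3$ and $\eps>0$,
\[
\delta_\chi(C_{2k+1},p)=\begin{cases}
0&\text{if } p\ge n^{-(2k-3)/(2k-2)+\eps},\\
\frac12&\text{if } n^{-(2k-1)/2k}\ll p\le n^{-(2k-3)/(2k-2)+o(1)},\\
1&\text{if } \frac{\log n}{n}\ll p\ll n^{-(2k-1)/2k}.
\end{cases}
\]
\end{theorem}

In particular, the $\eps$ in Theorem~\ref{thm:three} cannot in general be removed. We remark that the problem is different if one may delete some edges before colouring; for triangles that version is treated in~\cite{ABKR,GH}.

Our lower bounds build on the constructions of~\cite{sparse}, which plant a small graph of large girth and chromatic number. We show that such a graph is available even when $p\ll n^{-1/2}$. For the upper bounds we use hypergraph containers~\cite{BMS,ST} to enclose $G$ in a dense graph. The main difficulty is that a very small set of vertices can be responsible for the chromatic number. We therefore keep shrinking the container, in steps of polynomially small relative size, until it has no rich family of potential copies of $H$ rooted at such a set.

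\subsection*{Organisation of the paper}
Section~\ref{sec:small} provides the small subgraph, and Section~\ref{sec:high} deduces Theorem~\ref{thm:high}. The lower bounds for $3$-chromatic graphs are in Section~\ref{sec:lower}. Section~\ref{sec:trees} contains two deterministic lemmas, which are used in Section~\ref{sec:upper} to prove the upper bounds. Section~\ref{sec:open} describes what remains open.

Throughout, $\Gamma=G(n,p)$ has vertex set $[n]$, we write $h=v(H)$, and $n$ is large. We ignore rounding where it is harmless.

\section{Small subgraphs of $G(n,p)$ with large girth and chromatic number}\label{sec:small}

A statement of the following kind was proved for $p\gg n^{-1/2}$ in~\cite[Proposition~2.1]{sparse}, by a second moment argument. We instead select the vertices one at a time, and finish with the deletion method of Erd\H{o}s~\cite{Erd59}.

\begin{prop}\label{prop:small}
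For all $g\in\N$ and $\zeta,\beta\in(0,1)$ there are $\Delta\in\N$ and $\eta>0$ with the following property. Suppose that $p\ge n^{\beta-1}$, and that $\theta=\theta(n)$ satisfies $n^{-\eta}\le\theta=o(1)$ and $\theta/p\to\infty$. Fix $X\subset[n]$ with $|X|\ge\zeta n$. Then with high probability $\Gamma[X]$ contains a graph $F$ with
\[
\theta/(3p)\le v(F)\le\theta/p,\qquad \Delta(F)\le\Delta\qquad\text{and}\qquad\operatorname{girth}(F)>g,
\]
in which any two disjoint sets of at least $\zeta v(F)$ vertices are joined by an edge. In particular, $\chi(F)\ge1/(3\zeta)$.
\end{prop}

For any $p=o(1)$, the conditions on $\theta$ are met by $\theta=\max\{n^{-\eta},\sqrt p\}$.

\begin{proof}
Set $D=\lceil48/\zeta^2\rceil$, $\Delta=8D$, $\eta=\beta/(2D)$, $m=\lfloor\theta/p\rfloor$ and $m_0=\lceil\zeta m/8\rceil$. Take disjoint sets $X_1,\dots,X_m\subset X$, each of size at least $n^\beta$. We choose $v_i\in X_i$ in turn, arbitrarily if $i\le m_0$. For $i>m_0$, expose the pairs between $X_i$ and $\{v_1,\dots,v_{i-1}\}$, and let $v_i$ be the first vertex of $X_i$ with exactly $D$ neighbours in this set. Each vertex of $X_i$ qualifies, independently, with probability
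\[
\binom{i-1}{D}p^D(1-p)^{i-1-D}=\Omega(\theta^D)=\Omega(n^{-\beta/2}).
\]
So with high probability every step succeeds. Given this, by symmetry we have found a copy of the random graph $F_0$ on $[m]$ in which each $i>m_0$ is joined to a uniformly random $D$-subset of $[i-1]$, independently.

Let $P,Q\subset[m]$ be disjoint sets of size at least $\zeta m/2$. Take the least $j$ such that one of them, say $P$, has at least $\zeta m/4$ elements in $[j]$. Then $j\ge m_0$, and $Q$ has at least $\zeta m/4$ elements above $j$. The probability that no edge joins $P$ to $Q$ is therefore at most $(1-\zeta/4)^{D\zeta m/4}\le8^{-m}$. Hence with high probability all such pairs are joined.

Any $j$ given pairs are all edges of $F_0$ with probability at most $(D/m_0)^j$. The expected number of cycles of length at most $g$ is thus $O(1)$, and with high probability there are at most $m/4$ of them. Also, at most $m/4$ vertices have degree above $8D$. Delete these vertices, and one vertex of each short cycle. The remaining graph $F$ has at least $m/2$ vertices, and has the required properties. Its independent sets have size below $2\lceil\zeta v(F)\rceil\le3\zeta v(F)$, which gives the last assertion.
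\end{proof}

All of our constructions begin with the same \emph{planting step}, taken from~\cite{sparse}. Partition $[n]$ into sets $X$ and $Y$ of linear size, expose $\Gamma[X]$, and fix a graph $F$ as in Proposition~\ref{prop:small}, with $g=h$ and $\zeta$ a small constant. Then expose the pairs between $V(F)$ and $Y$, and put
\[
J_u=\big\{y\in Y: N_\Gamma(y)\cap V(F)=\{u\}\big\}\qquad\text{and}\qquad J=\bigcup_{u\in V(F)}J_u .
\]
Since $p\,v(F)\le\theta=o(1)$, Chernoff's inequality shows that with high probability
\[
|J_u|=(1+o(1))p|Y|\quad\text{for all }u\in V(F),\qquad\text{and hence}\qquad|J|\le\theta n .
\]
Let $F^+$ be obtained from $F$ by joining each $u$ to $J_u$. The vertices of $J$ are leaves of $F^+$, so $F^+$ has girth greater than $h$.

\section{Proof of Theorem~\ref{thm:high}}\label{sec:high}

We need three known results. Part~$(b)$ below follows from the sparse Erd\H{o}s--Stone theorem of Conlon and Gowers~\cite{CG} and Schacht~\cite{Sch}. Parts~$(a)$ and~$(c)$ are~\cite[Theorem~1.2]{dense} and~\cite[Proposition~3.2]{sparse}.

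\begin{theorem}\label{thm:known}
Let $H$ be a graph with $\chi(H)\ge3$.
\begin{itemize}
\item[$(a)$] If $p>0$ is constant, then $\delta_\chi(H,p)=\delta_\chi(H)$.
\item[$(b)$] If $p\gg n^{-1/m_2(H)}$, then $\delta_\chi(H,p)\le\pi(H)$.
\item[$(c)$] If $\frac{\log n}{n}\ll p\ll n^{-1/m_2(H)}$, then $\delta_\chi(H,p)=1$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
It remains to prove that $\delta_\chi(H,p)\ge\pi(H)$ when $n^{-1/m_2(H)}\ll p\ll1$. Since $m_2(H)>1$, Proposition~\ref{prop:small} applies, and we can follow the construction of~\cite[Theorem~3.5]{sparse}.

Let $r=\chi(H)$, and carry out the planting step with $|X|=n/(r-1)$. Set $V_1=(X\setminus V(F))\cup J$, and split $Y\setminus J$ equally into $V_2,\dots,V_{r-1}$. No pair between two different sets $V_i$ has been exposed. Let $G$ consist of $F^+$ and all edges of $\Gamma$ between different sets $V_i$. By Chernoff's inequality, with high probability $\delta(G)\ge(\pi(H)-o(1))pn$. Moreover $\chi(G)\ge1/(3\zeta)$, and $\zeta$ is arbitrarily small.

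Any $h$ vertices of $G$ induce an $(r-1)$-colourable graph. Indeed, give colour $i$ to those in $V_i$. Those in $F$ induce a forest, and their other neighbours lie in $V_1$, so they can be given colours $2$ and $3$. Hence $G$ is $H$-free.
\end{proof}

\section{Lower bounds for Theorems~\ref{thm:three} and~\ref{thm:cycles}}\label{sec:lower}

The next proposition extends~\cite[Propositions~4.2 and~4.3]{sparse}, which treat $p\gg n^{-1/2}$ when $m_c(H)=\infty$ and $m_t(H)=\infty$ respectively. We start from versions of their constructions, the second of which rests on the Borsuk--Hajnal graphs (see~\cite{LT}). We then destroy the copies of $H$ by deleting a maximal edge-disjoint family of subgraphs, in the manner of Krivelevich~\cite{Kri}.

\begin{prop}\label{prop:lower}
Let $\chi(H)=3$, and suppose that $p\ge n^{\beta-1}$ for some constant $\beta>0$.
\begin{itemize}
\item[$(a)$] If $p\ll n^{-1/m_c(H)}$, then $\delta_\chi(H,p)\ge1/2$.
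\item[$(b)$] If $p\ll n^{-1/m_t(H)}$, then $\delta_\chi(H,p)\ge1/3$.
\end{itemize}
\end{prop}

\begin{proof}
Fix $s\in\N$ and a small $\gamma>0$. We first construct a graph $G_0\subset\Gamma$ with $\chi(G_0)>s$. In both cases we write $B=X\setminus V(F)$; the pairs between $B$ and $Y$ are unexposed after the planting step.

For $(a)$, plant $F$ with $|X|=|Y|=n/2$ and $\zeta<1/(3s)$, and let $G_0=F^+\cup\Gamma[B,Y]$. With high probability $\delta(G_0)\ge(1/2-\gamma)pn$.

For $(b)$, choose $\rho>0$ so small that the caps $K_q=\{z\in\mathbb S^s:\langle z,q\rangle>h\rho\}$, for $q\in\mathbb S^s$, have normalised measure greater than $1/2-\gamma$. Join $q,q'\in\mathbb S^s$ if $\|q+q'\|\le\rho$. By the Borsuk--Ulam and de Bruijn--Erd\H{o}s theorems, this graph has a finite subgraph $Q$ with $\chi(Q)>s$. If $q$ and $q'$ are joined by a walk of odd length at most $h$, then $\|q+q'\|\le h\rho$, and so
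\begin{equation}\label{eq:caps}
K_q\cap K_{q'}=\emptyset .
\end{equation}
Plant $F$ with $|X|=2n/3$ and $\zeta=1/(3s\,v(Q))$. Take a map $f\colon V(F)\to V(Q)$ whose fibres are as equal as possible, and delete from $F$ and $F^+$ each edge $uv\in E(F)$ with $f(u)f(v)\notin E(Q)$. We still have $\chi(F)>s$. Indeed, given an $s$-colouring, assign to each vertex of $Q$ the most common colour of its fibre. Two adjacent vertices of $Q$ get the same colour, and each of their fibres has at least $\zeta v(F)$ vertices of this colour. These two sets are joined by an edge, which was not deleted.

Next choose points $z_x\in\mathbb S^s$, for $x\in B$, such that each cap $K_q$ with $q\in V(Q)$ contains $z_x$ for at least $(1/2-\gamma)|B|$ vertices $x$; random points will do. Let $G_0$ consist of $F^+$ and the edges $xy$ of $\Gamma$ with $x\in B$ and $y\in Y$, except those for which $y\in J_u$ and $z_x\notin K_{f(u)}$. With high probability $\delta(G_0)\ge(1/3-\gamma)pn$.

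Now let $\psi$ be an embedding of $H$ in $G_0$, and set $I=\psi^{-1}(B)$. The sets $B$ and $Y$ are independent in $G_0$, the neighbours of $B$ lie in $Y$, and $G_0-B$ consists of $F^+$ and isolated vertices. Hence $I$ is a cloud. In case~$(b)$ it is a thundercloud. Indeed, an odd cycle with just one vertex in $I$ would be mapped to a cycle consisting of a vertex $x\in B$, vertices $y\in J_u$ and $y'\in J_{u'}$, and a path of odd length in $F$ from $u$ to $u'$. Then $z_x\in K_{f(u)}\cap K_{f(u')}$, contrary to~\eqref{eq:caps}.

For each cloud $I$ of $H$ in case~$(a)$, and each thundercloud $I$ in case~$(b)$, fix a set $S_I$ attaining $m(H,I)$. Call $y\in J_u$ and $y'\in J_{u'}$ \emph{close} if $u$ and $u'$ are at distance at most $h$ in $F$. As $\Delta(F)=O(1)$, each vertex is close to $O(pn)$ others. An \emph{obstruction} is the image of some $S_I$ under an injection which sends $V(S_I)\cap I$ into $B$, sends $V(S_I)\setminus I$ into $Y$, and sends distinct vertices in the same component of $H-I$ to close vertices. By the previous paragraph, every copy of $H$ in $G_0$ contains an obstruction.

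For $S=S_I$, a given vertex lies in $O\big(n^{v(S)-1}p^{\ell(S)-t(S)}\big)$ of the corresponding obstructions. The expected number of these that are contained in $\Gamma$ is
\[
O\big(n^{v(S)-1}p^{e^*(S)}\big)=O\Big(pn\big(pn^{1/m(H,I)}\big)^{e^*(S)-1}\Big)=o(pn).
\]
Let $\mu=o(pn)$ be the sum of these bounds over $I$, and let $j=\lceil\gamma pn/e(H)\rceil$. The probability that $\Gamma$ contains $j$ edge-disjoint obstructions through a given vertex is at most $\mu^j/j!\le e^{-j}=o(1/n)$, as in the Erd\H{o}s--Tetali lemma~\cite{ET}. So with high probability this happens at no vertex.

Take a maximal family of edge-disjoint obstructions in $\Gamma$, and remove all of their edges from $G_0$. The resulting graph is $H$-free and contains $F$, and each vertex has lost at most $\gamma pn$ edges. Since $s$ and $\gamma$ were arbitrary, the proposition follows.
\end{proof}

For long odd cycles we can do slightly better, by running the greedy process of~\cite[Proposition~4.5]{sparse} with a polynomially smaller planted graph.

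\begin{prop}\label{prop:cyclelower}
If $k\ge3$ and $n^{-(2k-1)/2k}\le p\le n^{-(2k-3)/(2k-2)+o(1)}$, then $\delta_\chi(C_{2k+1},p)\ge1/2$.
\end{prop}

\begin{proof}
Fix small $\gamma,\zeta>0$ and write $d=pn$. Plant $F$ with $|X|=|Y|=n/2$ and $\theta=n^{-\eta}$, where we may assume that $\eta\le1/(4k)$. Let $B=X\setminus V(F)$. Starting from $F^+$, examine the pairs between $B$ and $Y$ one at a time, taking those that meet $J$ first. A pair is \emph{blocked} if, when its turn comes, adding it would create a $C_{2k+1}$. Add each pair that is an edge of $\Gamma$ and is not blocked. The final graph $G$ is $C_{2k+1}$-free, and $\chi(G)\ge1/(3\zeta)$.

With high probability all degrees in $F^+\cup\Gamma[B,Y]$ are $(1/2+o(1))d$, and each vertex of $B$ has at most $2\theta d$ neighbours in $J$. We claim that in this case each $v\in B\cup Y$ lies in $o(n)$ blocked pairs.

If $vv'$ is blocked, then the current graph contains a path of length $2k$ from $v$ to $v'$. This path uses an edge of $F$, since all other edges join $X$ to $Y$. It therefore has a step from $J$ to $V(F)$ and a step inside $F$, each of which can be made in $O(1)$ ways. So the number of such paths from $v$ that also have a step from $B$ to $J$ is $O(\theta d^{2k-2})\le n^{1-\eta+o(1)}$.

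If there is no step from $B$ to $J$, then $v\in J$, since the path reaches $F$. Thus, when $vv'$ is examined, all neighbours of $B$ lie in $J$, and so $v'$ is the only vertex of the path in $B$. The path then consists of $v$, a path in $F$, a vertex of $J$, and $v'$. There are $O(d^2)$ such paths, and $d^2=o(n)$ because $k\ge3$. This proves the claim.

Whether a pair is blocked depends only on earlier pairs. So the number of edges of $\Gamma$ among the first $\gamma n$ blocked pairs at $v$ is stochastically dominated by $\operatorname{Bin}(\gamma n,p)$. Hence with high probability $\delta(G)\ge(1/2-3\gamma)d$.
\end{proof}

\section{Trees in graphs of large chromatic number}\label{sec:trees}

In this section $(\Omega,\mu)$ is a finite probability space, and $F$ is a graph with a set $A_u\subset\Omega$ attached to each vertex $u$. For $U\subset V(F)$, write $A(U)=\bigcap_{u\in U}A_u$. The constants below do not depend on $\Omega$, $F$ or the sets $A_u$.

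\begin{lemma}\label{lem:tree}
For every tree $T$ and $\beta>0$ there are $K\in\N$ and $c>0$ such that the following holds. If $\delta(F)\ge K$, and $\mu(A_u\cap A_v)\ge\beta$ for every $uv\in E(F)$, then $F$ contains a copy $T'$ of $T$ with $\mu\big(A(V(T'))\big)\ge c$.
\end{lemma}

\begin{proof}
Let $K=\lceil16v(T)/\beta\rceil$. For $\omega\in\Omega$, let $F_\omega$ consist of the edges $uv$ with $\omega\in A_u\cap A_v$. The set of $\omega$ with $e(F_\omega)\ge\beta e(F)/2$ has measure at least $\beta/2$. For such an $\omega$, repeatedly delete from $F_\omega$ any vertex $v$ whose current degree is below $\beta d_F(v)/8$. This leaves a graph $F'_\omega$ with at least $\beta e(F)/4$ edges.

Map $T$ to $F$ at random, sending a root to a vertex chosen with probability proportional to its degree, and each further vertex to a uniformly random neighbour of the image of its parent. The root lands in $F'_\omega$ with probability at least $\beta/4$. If the map so far is an embedding in $F'_\omega$, then it remains one after the next step with probability at least $\beta/8-v(T)/K\ge\beta/16$. Averaging over $\omega$, we find an embedding as required, with $c=(\beta/2)(\beta/16)^{v(T)}$.
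\end{proof}

The second lemma is essentially the result on Zykov graphs behind the dense theorem in~\cite{ChromThresh}, and the density increment idea is due to {\L}uczak and Thomass\'e~\cite{LT}. We give a short proof of the form that we need. The colour classes of a tree $T$ are denoted by $T^+$ and $T^-$.

\begin{lemma}\label{lem:zykov}
For every tree $T$, $r\in\N$ and $\beta\in(0,1)$ there are $K\in\N$ and $c>0$ such that the following holds. If $\chi(F)>K$, and $\mu(A_u)\ge\beta$ for every $u$, then $F$ contains vertex-disjoint copies $T_1,\dots,T_r$ of $T$ such that
\[
\mu\big(A(T_1^{\sigma_1})\cap\dots\cap A(T_r^{\sigma_r})\big)\ge c\qquad\text{for every }\sigma\in\{+,-\}^r .
\]
\end{lemma}

\begin{proof}
Let $q=2^r$, and let $D$ and $c_0\le1$ be the constants given by Lemma~\ref{lem:tree} for $T$ and $(\beta/2)^{2q}$. We first show how to find one tree.

\medskip\noindent\textbf{Claim:} Let $Y_1,\dots,Y_q\subset\Omega$ have positive measure. Suppose that $\chi(F[U])>2D$, and that $\mu(A_u\mid Y_j)\ge\beta/2$ for all $u\in U$ and $j\in[q]$. Then $F[U]$ contains a copy of $T$ with $\mu(A(T^\sigma)\mid Y_j)\ge c_0$ for all $j\in[q]$ and $\sigma\in\{+,-\}$.

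\begin{proof}[Proof of claim]
The graph $F[U]$ has a bipartite subgraph of minimum degree at least $D$, with classes $U^+$ and $U^-$, say. Form the product of the spaces $(Y_j,\mu(\cdot\mid Y_j))$ over all pairs $(j,\sigma)$. Attach to $u\in U^\sigma$ the set of points whose $(j,\sigma)$-coordinate lies in $A_u$ for every $j$. The sets at the ends of any edge meet in measure at least $(\beta/2)^{2q}$, so Lemma~\ref{lem:tree} applies. The intersection that it provides is a product set, and each of its factors has measure at least $c_0$.
\end{proof}

Set $\kappa=c_0^r$, $\beta_i=\beta+i\kappa\beta/2$ and $N=\lceil2/(\kappa\beta)\rceil$. Define $K_N=0$ and $K_i=qK_{i+1}+2D+rv(T)$ for $0\le i<N$, and let $K=K_0$. Say that a pair $(U,Y)$, with $U\subset V(F)$ and $Y\subset\Omega$, has \emph{level} $i$ if
\[
\chi(F[U])>K_i,\qquad\mu(Y)\ge(\beta/2)^i\qquad\text{and}\qquad\mu(A_u\mid Y)\ge\beta_i\ \text{ for all }u\in U .
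\]
The pair $(V(F),\Omega)$ has level $0$, and no pair has level $N$ because $\beta_N>1$. Fix a pair $(U,Y)$ of the largest possible level $i<N$.

Suppose that $Y'\subset Y$ and $y=\mu(Y'\mid Y)\ge\kappa$, and let $U(Y')=\{u\in U:\mu(A_u\mid Y')<\beta/2\}$. If $u\in U(Y')$, then $\mu(A_u\setminus Y'\mid Y)\ge\beta_i-y\beta/2\ge\beta/2$. Thus $\mu(Y\setminus Y')\ge(\beta/2)^{i+1}$, and
\[
\mu(A_u\mid Y\setminus Y')\ge\frac{\beta_i-y\beta/2}{1-y}\ge\beta_i+\frac{\kappa\beta}2=\beta_{i+1}.
\]
By the maximality of $i$, it follows that $\chi(F[U(Y')])\le K_{i+1}$.

We now choose the trees in turn. Suppose that $T_1,\dots,T_j$ have been chosen, where $0\le j<r$, and that each of the $2^j$ sets $Y_\sigma=Y\cap A(T_1^{\sigma_1})\cap\dots\cap A(T_j^{\sigma_j})$ has $\mu(Y_\sigma\mid Y)\ge c_0^j$. Remove from $U$ the trees already chosen and all the sets $U(Y_\sigma)$. What remains has chromatic number greater than $2D$, so the claim provides a tree $T_{j+1}$ with which to continue. After $r$ steps we obtain the lemma, with $c=\kappa(\beta/2)^N$.
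\end{proof}

\section{Upper bounds for Theorems~\ref{thm:three} and~\ref{thm:cycles}}\label{sec:upper}

Both of the remaining upper bounds are contained in the following proposition.

\begin{prop}\label{prop:upper}
Let $I$ be a cloud of a $3$-chromatic graph $H$, let $\eps>0$, and suppose that $p\ge n^{-1/m(H,I)+\eps}$. Then $\delta_\chi(H,p)\le1/3$. If $I$ is a thundercloud, then $\delta_\chi(H,p)=0$.
\end{prop}

We first compare the two densities.

\begin{lemma}\label{lem:m2}
If $I$ is a cloud of a $3$-chromatic graph $H$, then $m(H,I)\ge m_2(H)$.
\end{lemma}

\begin{proof}
Let $m=m(H,I)$. Some vertex of $I$ lies on a cycle, and two edges at this vertex show that $m\ge1$. We must check that $e(H')-1\le m(v(H')-2)$ for each $H'\subset H$ with $v(H')\ge3$. This is clear if $H'$ is a forest. Otherwise the set $S$ of edges of $H'$ that meet $I$ has $|S|\ge2$. The forest $H'-I$ has at most $v(H')-v(S)+\ell(S)$ vertices and at least $t(S)$ components. Hence
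\[
e(H')-1\le e^*(S)-1+v(H')-v(S)\le m(v(H')-2).\qedhere
\]
\end{proof}

In proving Proposition~\ref{prop:upper} we may make two simplifications. First, we delete the components of $H$ that are trees, since these can be embedded greedily in any graph of large minimum degree. Second, we attach a new pendant vertex to each vertex of $N(I)$ that is isolated in $H-I$; a graph that avoids the old $H$ also avoids the new one. Neither change increases $m(H,I)$, and what remains of $I$ is still a cloud, or a thundercloud if it was one before.

Now put $L=N(I)$ and $R=V(H)\setminus(I\cup L)$. Each $a\in L$ has exactly one neighbour in $R$, which we denote by $a^*$. Each component of the forest $H[R]$ contains some $a^*$, and each vertex of $I$ has a neighbour. Let $r$ be the number of components of $H[R]$.

Let $\delta_0=0$ if $I$ is a thundercloud, and $\delta_0=1/3$ otherwise. Fix a small $\gamma>0$, and set
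\[
\tau=n^{-1/m(H,I)},\qquad\eta=\frac{\eps}{10h^3},\qquad w=\lceil\gamma pn\rceil\qquad\text{and}\qquad M=\bigg\lceil\frac{n^{1-\eta}}{hw}\bigg\rceil .
\]
Note that $\tau\ge1/n$, that $p\ge n^\eps\tau$, and that $\eps<1$.

\begin{defn}
A \emph{gadget} in a graph $G$ on $[n]$ consists of an embedding $\phi$ of $H[R]$ in $G$, and a set $W_u\subset N_G(\phi(u))$ of size $w$ for each $u\in R$. A \emph{system} is a sequence of $M$ gadgets $(\phi_i,(W^i_u)_{u\in R})$ such that the sets $\phi_i(R)$ are pairwise disjoint, and so are the sets $W^i=\bigcup_uW^i_u$.

A \emph{placement} for a system is a map $V(H)\to[n]$ obtained as follows. For each component $T$ of $H[R]$, choose $i\in[M]$, map $T$ by $\phi_i$, and send each $a\in L$ with $a^*\in T$ to a vertex of $W^i_{a^*}$. Send the vertices of $I$ anywhere. The placement \emph{fits} a graph $C$ if it maps every edge between $I$ and $L$ to an edge of $C$. The system is \emph{rich in $C$} if a uniformly random placement is injective and fits $C$ with probability at least $n^{-\eta}$.
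\end{defn}

For a system in $G$, an injective placement that fits $G$ is an embedding of $H$ in $G$. The key step is to replace $G$ by a dense graph in which \emph{no} system is rich.

\begin{prop}\label{prop:container}
With high probability, for every $H$-free spanning subgraph $G\subset\Gamma$ with $\delta(G)\ge(\delta_0+2\gamma)pn$ there is a graph $C$ on $[n]$ such that
\begin{itemize}
\item[$(a)$] $C$ has at most $n^{3-2\eta}$ triangles;
\item[$(b)$] no system in $G$ is rich in $C$;
\item[$(c)$] all but at most $n^{1-\eta}$ vertices have degree at least $(\delta_0+\gamma)n$ in $C$.
\end{itemize}
\end{prop}

We use the container lemma of Balogh, Morris and Samotij~\cite{BMS}, in the form stated in~\cite[Section~3]{BMSsurvey} and proved in~\cite{MSS}. Here $\Delta_s(\cH)$ is the largest number of edges of $\cH$ containing a given set of $s$ vertices.

\begin{lemma}\label{lem:HCL}
Let $\cH$ be a non-empty $k$-uniform hypergraph, let $b,b'\in\N$, and suppose that $\Delta_s(\cH)\le(b/v(\cH))^{s-1}e(\cH)/b'$ for each $s\in[k]$. Then there is a function $f$ on the subsets of $V(\cH)$ such that every independent set $Q$ has a subset $P$ with
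\[
|P|\le(k-1)b,\qquad Q\subset f(P)\subset V(\cH)\qquad\text{and}\qquad|f(P)|\le v(\cH)-2^{-k(k+1)}b'.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:container}]
Let $G$ be any $H$-free graph on $[n]$, and suppose that $C\supseteq G$ violates $(a)$ or $(b)$. We will define a hypergraph $\cH$ on $E(C)$, of uniformity at most $e(H)$, in which $E(G)$ is independent and
\begin{equation}\label{eq:spread}
\Delta_s(\cH)\le n^{\eps/4}\,\tau^{s-1}\,\frac{e(\cH)}{n^2}\qquad\text{for all }s\ge1 .
\end{equation}

If $(a)$ fails, let the edges of $\cH$ be the edge sets of the copies of $H$ in $C$. Three applications of Jensen's inequality show that the homomorphism density of $K_{h,h,h}$ in $C$ is at least $(n^{-2\eta})^{h^3}=n^{-\eps/5}$. Since $H\subset K_{h,h,h}$, we get $e(\cH)=\Omega(n^{h-\eps/5})$. A set of $s$ edges in a copy of $H$, spanning $v$ vertices, lies in $O(n^{h-v})$ copies. By Lemma~\ref{lem:m2} we have $n^{-v}\le\tau^{s-1}n^{-2}$, and~\eqref{eq:spread} follows.

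Otherwise, take a system in $G$ that is rich in $C$. Let the edges of $\cH$ be the images of the set of $I$--$L$ edges of $H$ under the injective placements that fit $C$. A placement is determined by its values on $I\cup L$, so each edge of $\cH$ arises from at most $h!$ placements. Thus $e(\cH)\ge n^{-\eta}\Lambda/h!$, where $\Lambda$ is the total number of placements.

Let $S$ be a set of $s$ edges between $I$ and $L$. We bound the probability that a random placement takes prescribed values on $V(S)$. Each vertex of $V(S)\cap I$ contributes a factor $1/n$. Since the sets $W^i$ are disjoint, a component of $H-I$ containing $j\ge1$ vertices of $V(S)$ contributes a factor of at most
\[
M^{-1}w^{-j}\le hn^{\eta-1}(\gamma pn)^{1-j}=O\big(n^\eta n^{-j}p^{1-j}\big).
\]
As $p\ge\tau$, the probability is therefore
\[
O\big(n^{\eta h}n^{-v(S)}\tau^{t(S)-\ell(S)}\big)=O\big(n^{\eta h}\tau^{s-1}n^{-2}\big).
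\]
Here we used the inequality $n^{v(S)-2}\tau^{e^*(S)-1}\ge1$, which is trivial for $s=1$ and is the definition of $m(H,I)$ for $s\ge2$. Given $s$ edges of $C$, there are $O(1)$ ways to choose $S$ and its map onto them. Hence $\Delta_s(\cH)=O(n^{\eta h}\tau^{s-1}n^{-2}\Lambda)$, and~\eqref{eq:spread} holds again.

By~\eqref{eq:spread}, we may apply Lemma~\ref{lem:HCL} with $b=\lceil\tau n^2\rceil$ and $b'=\lfloor n^{2-\eps/4}\rfloor$. We obtain a graph $C'$ with $G\subset C'\subset C$ and $e(C')\le e(C)-\Omega(n^{2-\eps/4})$. It is determined by $C$, by the system (if one was used), and by a set of $O(\tau n^2)$ edges. A system is specified by a list of $O(n)$ vertices. So, given $C$, there are $\exp(O(\tau n^2\log n))$ possibilities for $C'$, as $G$ ranges over all $H$-free graphs.

Start with $C=K_n$, and repeat this step until $(a)$ and $(b)$ hold. The process stops after $O(n^{\eps/4})$ steps. The final graph therefore belongs to a family $\mathcal C$, which depends on neither $G$ nor $\Gamma$, with
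\[
\log|\mathcal C|=O\big(\tau n^{2+\eps/4}\log n\big)=O\big(pn^{2-\eps/2}\big).
\]

Finally, let $C\in\mathcal C$, and let $Z$ be a set of $z=\lceil n^{1-\eta}\rceil$ vertices of degree less than $(\delta_0+\gamma)n$ in $C$. By Chernoff's inequality, the degrees of these vertices in $\Gamma\cap C$ sum to at least $(\delta_0+2\gamma)pnz$ with probability $e^{-\Omega(pnz)}$. Since $pnz\gg\log|\mathcal C|+z\log n$, with high probability this happens for no pair $(C,Z)$. As $G\subset\Gamma\cap C$, the minimum degree of $G$ now gives~$(c)$.
\end{proof}

The exceptional set in~$(c)$ is harmless because it is polynomially small. For $Z\subset[n]$, let $U(Z)$ denote the set of vertices with at least $\gamma pn$ neighbours in $Z$ in the graph $\Gamma$.

\begin{lemma}\label{lem:UZ}
With high probability, $\chi(\Gamma[U(Z)])\le2\lceil4/\eta\rceil$ for every set $Z$ with $|Z|\le5n^{1-\eta}$.
\end{lemma}

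\begin{proof}
Let $D=\lceil4/\eta\rceil$ and $s_0=n^{-\eta/2}/p$. The probability that some set of $j$ vertices, where $1\le j\le s_0$, spans at least $Dj$ edges is at most
\[
\sum_{1\le j\le s_0}n^j\Big(\frac{ejp}{2D}\Big)^{Dj}\le\sum_{j\ge1}n^{-j}=o(1).
\]
So with high probability every set of at most $s_0$ vertices induces a $2D$-colourable graph.

It remains to show that $|U(Z)|\le s_0$. If not, take $U\subset U(Z)$ of size $s=\lfloor s_0\rfloor+1$. At least $\gamma pns/2$ of the at most $5sn^{1-\eta}$ pairs between $U$ and $Z$ are edges. For fixed $U$ and $Z$, this has probability at most $(10en^{-\eta}/\gamma)^{\gamma pns/2}\le e^{-\gamma pns/2}$. There are $\exp(O((s+n^{1-\eta})\log n))$ choices for $(U,Z)$. Since $pn\ge n^\eps$ and $pns\ge n^{1-\eta/2}$, a union bound completes the proof.
\end{proof}

We also need the weak regularity lemma of Frieze and Kannan~\cite{FK}. Write $e_C(A,A')$ for the number of ordered pairs in $A\times A'$ that are edges of $C$. The lemma says that for each $\xi>0$, every graph $C$ on $[n]$ has a partition $V_1\cup\dots\cup V_q$, with $q$ bounded in terms of $\xi$, and densities $d_{ij}\in[0,1]$, such that
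\begin{equation}\label{eq:FK}
\Big|e_C(A,A')-\sum_{i,j}d_{ij}|A\cap V_i||A'\cap V_j|\Big|\le\xi n^2\qquad\text{for all }A,A'\subset[n].
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Assume the conclusions of Proposition~\ref{prop:container} and Lemma~\ref{lem:UZ}. Let $G\subset\Gamma$ be an $H$-free spanning subgraph with $\delta(G)\ge(\delta_0+2\gamma)pn$, and let $C$ be given by Proposition~\ref{prop:container}. Suppose that $\chi(G)$ exceeds a sufficiently large constant, depending only on $H$, $\gamma$ and $\eps$. We will construct a system in $G$ that is rich in $C$, which is a contradiction.

Fix a tree $T$ containing $H[R]$. Let $c\in(0,1]$ be small enough for Lemmas~\ref{lem:tree} and~\ref{lem:zykov} with $T$, $r$ and $\beta=\gamma$, and set $\rho=c^h/(2h^2)$. Let $Z_0$ consist of the vertices that have degree less than $(\delta_0+\gamma)n$ in $C$, or lie in more than $n^{2-\eta}$ triangles of $C$. Then $|Z_0|\le4n^{1-\eta}$.

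Say that a tuple $\mathbf z=(z_x)_{x\in I}\in[n]^I$ \emph{suits} a gadget if, for each $a\in L$, at least $\rho w$ vertices of $W_{a^*}$ are adjacent in $C$ to all the vertices $z_x$ with $x\in N_H(a)$.

\medskip\noindent\textbf{Claim:} If $Z\supseteq Z_0$ and $|Z|\le5n^{1-\eta}$, then $G$ has a gadget which is suited by at least $c^hn^{|I|}/2$ tuples, such that $\phi(R)$ avoids $U(Z)$ and every $W_u$ avoids $Z$.

\begin{proof}[Proof of claim]
Let $F=G-U(Z)$. By Lemma~\ref{lem:UZ}, $\chi(F)$ is still as large as we wish. For each $v\in V(F)$, choose a set $W(v)\subset N_G(v)\setminus Z$ of size $w$. We use dependent random choice (see~\cite{FS}) to pick a representative of $W(v)$.

Call a tuple of vertices \emph{poor for $v$} if fewer than $\rho w$ vertices of $W(v)$ are adjacent in $C$ to all of its entries. If $y\in W(v)$ is uniformly random, then a given poor tuple lies inside $N_C(y)$ with probability less than $\rho$. Hence there is $y_v\in W(v)$ such that the set $A_v=N_C(y_v)$ has the following property:
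\begin{equation}\label{eq:poor}
\text{for each $j\in[h]$, at most $h\rho n^j$ of the tuples in $(A_v)^j$ are poor for $v$.}
\end{equation}
Since $y_v\notin Z_0$, we also have $|A_v|\ge(\delta_0+\gamma)n$ and $e_C(A_v,A_v)\le2n^{2-\eta}$.

We next find an embedding $\phi$ of $H[R]$ in $F$, and sets $Y_x\subset[n]$ for $x\in I$, such that
\begin{equation}\label{eq:cells}
|Y_x|\ge cn\qquad\text{and}\qquad Y_x\subset A_{\phi(a^*)}\ \text{ for every }a\in N_H(x).
\end{equation}

Suppose first that $I$ is a thundercloud. Apply Lemma~\ref{lem:zykov}, with the uniform measure on $[n]$, and let $\phi$ embed the $i$th component of $H[R]$ in $T_i$. Let $x\in I$ and $a_1,a_2\in N_H(x)$. If $a_1^*$ and $a_2^*$ lie in the same component of $H[R]$, then their distance there is even, since otherwise some odd cycle would meet $I$ only in $x$. So there is $\sigma\in\{+,-\}^r$ such that all the vertices $\phi(a^*)$ with $a\in N_H(x)$ lie in $T_1^{\sigma_1}\cup\dots\cup T_r^{\sigma_r}$. We take $Y_x=\bigcap_iA(T_i^{\sigma_i})$.

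Now suppose that $\delta_0=1/3$. Take a partition satisfying~\eqref{eq:FK} with $\xi=\gamma/10$, and define the \emph{type} of $v$ to be the vector with entries $\lfloor q|A_v\cap V_i|/(\xi n)\rfloor$, for $i\in[q]$. The number of types is bounded in terms of $\gamma$. If $u$ and $v$ have the same type, then~\eqref{eq:FK} gives $e_C(A_u,A_v)\le e_C(A_u,A_u)+3\xi n^2$, and hence
\[
e_C(A_u,A_u\cup A_v)\le(3\xi+o(1))n^2 .
\]
This forces $|A_u\cap A_v|\ge\gamma n$. Indeed, otherwise $|A_u\cup A_v|>(2/3+\gamma)n$. Then each of the at least $n/3$ vertices of $A_u\setminus Z_0$ has at least $2\gamma n$ neighbours in $A_u\cup A_v$ in the graph $C$, which is too many. The vertices of some type induce a subgraph of $F$ of large chromatic number, and this has a subgraph of large minimum degree. There Lemma~\ref{lem:tree} gives a copy $T'$ of $T$ with $|A(V(T'))|\ge cn$. We let $\phi$ embed $H[R]$ in $T'$, and take $Y_x=A(V(T'))$ for every $x$.

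In both cases~\eqref{eq:cells} holds. Consider the gadget formed by $\phi$ and the sets $W_u=W(\phi(u))$. The product $\prod_xY_x$ contains at least $c^hn^{|I|}$ tuples. For each $a\in L$, by~\eqref{eq:poor} and~\eqref{eq:cells}, at most $h\rho n^{|I|}$ of them have a restriction to $N_H(a)$ that is poor for $\phi(a^*)$. This leaves at least $(c^h-h^2\rho)n^{|I|}=c^hn^{|I|}/2$ tuples that suit the gadget.
\end{proof}

Apply the claim $M$ times, using $Z=Z_0\cup W^1\cup\dots\cup W^{i-1}$ to find the $i$th gadget. This is allowed because $(M-1)hw\le n^{1-\eta}$. The sets $W^i$ are pairwise disjoint. So are the sets $\phi_i(R)$, since each vertex of an earlier $\phi_j(R)$ has at least $w$ neighbours in $Z$, and so lies in $U(Z)$. We have thus found a system in $G$.

Let $\lambda(\mathbf z)$ be the proportion of its gadgets that are suited by $\mathbf z$. The average of $\lambda(\mathbf z)$ is at least $c^h/2$. Given that a random placement maps $I$ to $\mathbf z$, the $r$ gadgets that it chooses are all suited by $\mathbf z$ with probability $\lambda(\mathbf z)^r$. If they are, then it fits $C$ with probability at least $\rho^{|L|}$. By Jensen's inequality, a random placement therefore fits $C$ with probability at least $(c^h/2)^r\rho^h$, which is a positive constant.

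Every placement is injective on $R$, and each other vertex is placed uniformly in a set of size at least $w$. So a random placement fails to be injective with probability at most $h^2/w=o(1)$. The system is therefore rich in $C$, as desired. Since $\gamma$ was arbitrarily small, $\delta_\chi(H,p)\le\delta_0$.
\end{proof}

The two remaining theorems now follow.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
In the first two ranges the upper bounds are given by Proposition~\ref{prop:upper}, applied to a thundercloud attaining $m_t(H)$ and to a cloud attaining $m_c(H)$ respectively. The lower bounds in the second and third ranges are given by Proposition~\ref{prop:lower}, which applies because $m_c(H)\ge m_2(H)>1$. The rest follows from Theorem~\ref{thm:known}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Label the cycle $v_1v_2\dots v_{2k+1}$, and let $I=\{v_2,v_4,\dots,v_{2k-2}\}$. Since $k\ge3$, this is a thundercloud. The edges that meet $I$ form the path $v_1\dots v_{2k-1}$, and the only non-trivial component of $C_{2k+1}-I$ joins the ends of this path. For the whole path we have $e^*(S)=v(S)=2k-1$, and for each non-empty proper subset $S$ of its edges we have $e^*(S)\le v(S)-1$. Hence $m(C_{2k+1},I)=\frac{2k-2}{2k-3}$, and the first line follows from Proposition~\ref{prop:upper}. Since $m_2(C_{2k+1})=\frac{2k}{2k-1}$, the other two follow from Proposition~\ref{prop:cyclelower} and Theorem~\ref{thm:known}.
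\end{proof}

We end the section with the example that answers~\cite[Question~6.3]{sparse}.

\begin{prop}\label{prop:example}
There is a cloud-forest graph $H$, which is not a thundercloud-forest graph, such that $m_2(H)=2$ and $\delta_\chi(H,p)=1/2$ whenever $n^{-1/2}\ll p\ll n^{-2/5}$.
\end{prop}

\begin{proof}
Take an edge $uv$, join $u$ to $a_1,a_2$ and $v$ to $b_1,b_2$, and join each of $x_1,x_2$ to all of $a_1,a_2,b_1,b_2$. This graph $H$ is $3$-chromatic, with $8$ vertices and $13$ edges. Every proper subgraph is $2$-degenerate, so $m_2(H)=2$.

Let $I$ be a cloud. If $a_1\in I$, then $x_1$ has at most one neighbour outside $I$, so some $b_i\in I$. But then $u$ and $v$ are adjacent vertices of $N(I)$. By symmetry, $I$ contains no $a_i$ or $b_i$. If $u\in I$, then $v\in N(I)$ has two neighbours outside $I$, so $u\notin I$, and similarly $v\notin I$. Thus $a_1\in N(I)$, which forces $I=\{x_1,x_2\}$. This set is a cloud, but the cycle $x_1a_1uvb_1$ shows that it is not a thundercloud. The eight edges that meet $I$ give $m_c(H)\ge(11-1)/(6-2)=5/2$, and Theorem~\ref{thm:three} completes the proof.
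\end{proof}

\section{Open problems}\label{sec:open}

We have not determined $\delta_\chi(H,p)$ in the immediate vicinity of the transitions. The case $p=\Theta(n^{-1/m_2(H)})$, raised in~\cite[Problem~6.4]{sparse}, is untouched by our results. For $3$-chromatic graphs there are also the two windows left by Theorem~\ref{thm:three}.

\begin{prob}
Let $\chi(H)=3$, and let $m\in\{m_c(H),m_t(H)\}$ be finite. Determine $\delta_\chi(H,p)$ for $n^{-1/m}\ll p\le n^{-1/m+o(1)}$.
\end{prob}

The answer depends on $H$. For $C_5$ we have $m_c=2$, and by~\cite[Theorem~1.4]{sparse} the threshold has already dropped from $1/2$ to $1/3$ when $p\gg n^{-1/2}$. For longer odd cycles, Theorem~\ref{thm:cycles} shows that it stays at $1/2$ throughout the window. Our proof of Proposition~\ref{prop:container} takes polynomially many steps, and so it does not apply inside the windows.

\end{document}
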